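\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\ls}{\mathfrak{ls}_3}

\begin{document}

\title{A proof of Brown's totally odd conjecture in depth three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple zeta value is totally odd if all its indices are odd and at least three. Brown conjectured a formula for the dimension of the space of depth-graded motivic totally odd values, and for the rank of an associated integer matrix $C_{N,r}$. The formula was known in depths one and two. We prove it in depth three for all weights. Tasaka's isomorphism conjecture in depth three follows.
\end{abstract}

\section{Introduction}

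Let $n_1,\ldots,n_r$ be positive integers with $n_r\geq 2$. The number
\[
\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}
\]
is a multiple zeta value of weight $N=n_1+\cdots+n_r$ and depth $r$. It is called \emph{totally odd} if every $n_i$ is odd and at least $3$. Let $\mathcal A$ be the algebra of motivic multiple zeta values $\zm(n_1,\ldots,n_r)$ modulo $\zm(2)$, see \cite{B1}. We write $\mathcal A_{N,r}$ for its part of weight $N$ and depth $r$, taken modulo lower depth, and $\mathcal A^{\rm odd}_{N,r}$ for the subspace spanned by the totally odd values.

The Ihara action of an even polynomial $f$ in one variable on a polynomial $g$ in $r-1$ variables is
\begin{multline*}
(f\circ g)(x_1,\ldots,x_r)=f(x_1)g(x_2,\ldots,x_r)\\
+\sum_{i=1}^{r-1}f(x_{i+1}-x_i)\bigl(g(\ldots,\widehat{x_{i+1}},\ldots)-g(\ldots,\widehat{x_i},\ldots)\bigr),
\end{multline*}
where the marked variable is omitted. The rows and columns of Brown's matrix $C_{N,r}$ are indexed by the totally odd $r$-tuples of weight $N$. The entry in row $(m_1,\ldots,m_r)$ and column $(n_1,\ldots,n_r)$ is the coefficient of $x_1^{n_1-1}\cdots x_r^{n_r-1}$ in $x^{m_1-1}\circ(x^{m_2-1}\circ(\cdots\circ x^{m_r-1}))$. With the tuples in decreasing lexicographic order, three small cases are
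\[
C_{8,2}=\begin{pmatrix}6&-5\\1&0\end{pmatrix}\qquad
C_{9,3}=\begin{pmatrix}1\end{pmatrix}\qquad
C_{11,3}=\begin{pmatrix}6&0&-5\\6&-5&0\\1&0&0\end{pmatrix}.
\]
Put $\mathbb O=s^3/(1-s^2)$, and let $\mathbb S=s^{12}/((1-s^4)(1-s^6))$ be the Hilbert series of the cusp forms for $\mathrm{SL}_2(\Z)$. Brown \cite[\S10]{B2} conjectured that
\[
1+\sum_{N,r>0}\dim\mathcal A^{\rm odd}_{N,r}\,s^Nt^r
=1+\sum_{N,r>0}\operatorname{rank}C_{N,r}\,s^Nt^r
=\frac{1}{1-\mathbb Ot+\mathbb St^2}.
\]
This is also called the uneven part of the motivic Broadhurst--Kreimer conjecture \cite{BK}.

Depth two follows from the work of Gangl, Kaneko and Zagier \cite{GKZ} and of Baumard and Schneps \cite{BS}. Tasaka \cite{T2} proved that the predicted rank is an upper bound in every depth. By a theorem of Goncharov \cite{G}, the conjecture in depth three says that the totally odd values span $\mathcal A_{N,3}$. Li \cite{L} reduced this to an isomorphism conjecture of Tasaka \cite{T1}, and Dietze, Manai, N\"obel and Wagner \cite{DMNW} gave another conditional approach. Here we prove the conjectures of Brown and Tasaka in depth three, for all weights. Higher depths are not treated.

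\section{Quadrilaterals and even coefficients}

Let $\ls$ be the space of polynomials $\varphi\in\Q[x_1,x_2,x_3]$ such that both $f=\varphi$ and $f=\varphi(x_1,x_1+x_2,x_1+x_2+x_3)$ satisfy
\begin{equation}\label{ls}
f(x_1,x_2,x_3)+f(x_2,x_1,x_3)+f(x_2,x_3,x_1)=0.
\end{equation}
These are the linearized double shuffle equations of \cite{IKZ}. Let $V=x^2\Q[x^2]$, and identify $V^{\otimes r}$ with the span of the monomials in $x_1,\ldots,x_r$ whose exponents are all even and positive. Let $R$ be the projection onto $V^{\otimes r}$ which deletes all other monomials. The restricted even period polynomials form the space
\[
W=\{f\in V^{\otimes2}\mid f(x,y)+f(x-y,x)-f(x-y,y)=0\}\subset\Lambda^2V.
\]
We use the following known results.
\begin{itemize}
\item[(i)] The Ihara bracket gives an exact sequence
\[
0\to W\otimes V\to\mathrm{Lie}_3(V)\to\ls\to0,
\]
where the first map is the bracket of the free Lie algebra (\cite[Theorem 2.6]{G}, see \cite[\S4]{L}). In particular $\ls$ lives in even degrees $n\geq8$.
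\item[(ii)] If a linear functional $\lambda$ on $\mathcal A_{N,3}$ vanishes on products, then
\[
\sum\lambda(\zm(n_1,n_2,n_3))\,x_1^{n_1-1}x_2^{n_2-1}x_3^{n_3-1}\in\ls,
\]
where the values with $n_3=1$ are regularized \cite{B2}.
\item[(iii)] We have $\mathcal A^{\rm odd}_{N,r}=\mathcal A_{N,r}$ for $r\leq2$, and $\sum_N\dim\mathcal A_{N,3}s^N=\mathbb O^3-2\mathbb{OS}$. The equality $\mathcal A^{\rm odd}_{N,3}=\mathcal A_{N,3}$ holds for all $N$ if and only if $\sum_N\operatorname{rank}C_{N,3}s^N=\mathbb O^3-2\mathbb{OS}$ \cite[\S1 and \S7]{L}.
\end{itemize}

Let $\varphi\in\ls$. For $a+b+c+d=0$ put $[a,b,c,d]=\varphi(a,a+b,a+b+c)$. Equation \eqref{ls} implies $f(x_1,x_2,x_3)=f(x_3,x_2,x_1)$. Since $\varphi$ is even, this gives
\[
[a,b,c,d]=[c,b,a,d]=[d,c,b,a],
\]
which is the dihedral symmetry of \cite{G,B2}. So $\varphi(x_1,x_2,x_3)$ is a function of the quadrilateral with vertices $0,x_1,x_2,x_3$ and sides $a,b,c,d$, and it does not depend on the first vertex or on the direction. The defining equations become two rules.
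\begin{itemize}
\item[(V)] The values at the three cyclic orders of four given vertices add up to zero.
\item[(S)] The values at the three cyclic orders of four given sides add up to zero.
\end{itemize}

\begin{theorem}\label{main}
The projection $R$ is injective on $\ls$. The totally odd values span $\mathcal A_{N,3}$ for all $N$, and
\[
\sum_N\dim\mathcal A^{\rm odd}_{N,3}\,s^N=\sum_N\operatorname{rank}C_{N,3}\,s^N=\mathbb O^3-2\mathbb{OS}.
\]
\end{theorem}

\begin{proof}
Let $\varphi\in\ls$ be homogeneous of even degree $n\geq8$, with $R\varphi=0$.

\medskip\noindent\emph{Zero exponents.}
We first show that
\[
\varphi^{\rm ev}=\tfrac14\sum_{\pm,\pm}\varphi(\pm x_1,x_2,\pm x_3)
\]
vanishes. This is the part of $\varphi$ with even exponents, zero included. The polynomial $\Theta(x,y)=\varphi(x,y,0)$ is symmetric, and (V) and (S) give
\begin{equation}\label{theta}
\varphi(x,0,y)=-2\Theta(x,y),\qquad
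\Theta(x,y)+\Theta(-x,y-x)+\Theta(-y,x-y)=0.
\end{equation}
The first identity shows that $\Theta(x,0)=0$. Put $g(x,y)=\frac12(\Theta(x,y)+\Theta(x,-y))$. Since $R\varphi=0$, we have
\begin{equation}\label{boundary}
\varphi^{\rm ev}=g(x_1,x_2)+g(x_2,x_3)-2g(x_1,x_3).
\end{equation}
By (V) and then (S),
\[
\varphi(-x,x,y)+\varphi(x,-x,y)=-[-x,x+y,x-y,-x]=\tfrac12[-x,x+y,-x,x-y].
\]
Hence
\[
4\varphi^{\rm ev}(x,x,y)=\Theta(-x,y-x)+\Theta(-x,-y-x)+\tfrac12\varphi(-x,y,y-x).
\]
Add to this the same identity with $x$ and $y$ interchanged. The four $\Theta$-terms give $-2g(x,y)$ by \eqref{theta}. The other two also give $-2g(x,y)$, because
\begin{align*}
\varphi(-x,y,y-x)+\varphi(y,-x,y-x)&=-[y,-x,-y,x]\\
&=\varphi(y,0,x)+\varphi(y,0,-x)=-4g(x,y).
\end{align*}
Thus $\varphi^{\rm ev}(x,x,y)+\varphi^{\rm ev}(y,y,x)=-g(x,y)$. By \eqref{boundary} this reads $g(x,y)=g(x,x)+g(y,y)$. Taking $y=x$ gives $g(x,x)=0$. So $g=0$ and $\varphi^{\rm ev}=0$.

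\medskip\noindent\emph{Opposite sides.}
Write $[a,b,c,d]=F(m;u,v)$, where $m=a+c$, and $u=a+b$ and $v=b+c$ are the diagonals. The dihedral symmetry and the evenness of $\varphi$ say that $F$ is even in each variable and symmetric in $u,v$. With $m=x_1+x_3$, $u=x_3-x_1$ and $v=x_2$, the equation $\varphi^{\rm ev}=0$ becomes
\begin{equation}\label{even}
\sum_\pm\bigl(F(m\pm v;u,v)+F(u\pm v;m,v)\bigr)=0.
\end{equation}
The operator $f(u)\mapsto f(u+v)+f(u-v)$ is bijective on polynomials, since it is twice the identity plus an operator which lowers the degree in $u$. So there is a unique polynomial $\Xi$ with
\begin{equation}\label{Xi}
F(m;u,v)=\Xi(m,u+v;v)+\Xi(m,u-v;v).
\end{equation}
It is homogeneous of degree $n$ and even in each variable. Cancelling this operator from \eqref{even}, both in $u$ and in $m$, we get $\Xi(m,u;v)=-\Xi(u,m;v)$. Therefore $\sigma(a,c;v)=\Xi(a+c,a-c;v)$ is symmetric in $a,c$, odd in each of them, and even in $v$. By \eqref{Xi} and the symmetry of $F$,
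\begin{equation}\label{sigma}
[a,b,c,d]=\sigma(a,c;v)+\sigma(b,d;v),
\end{equation}
where $v$ may be either diagonal.

\medskip\noindent\emph{Expansion in one variable.}
If $f(z,x,y)$ is homogeneous of degree $n$, write
\[
f=\sum_{i=0}^n\frac{z^{n-i}}{(n-i)!}f_i(x,y),
\]
and call $\sum_if_i$ the \emph{transform} of $f$. Replacing $z$ by $z+w$, where $w$ is linear in $x,y$, multiplies the transform by $\exp w$ through degree $n$. All identities between transforms are meant through degree $n$. Let $k(x;y)$ and $Y(x;y)$ be the transforms of $\sigma(z+x,z-x;2y)$ and $\sigma(z,2x;2y)$. Then $k$ is even in both variables, while $Y$ is odd in $x$ and even in $y$. So we may write
\[
Y(x;y)=-\tfrac14\sinh(2x)\,r(x;y)
\]
with $r$ even in both variables.

Let $G(x,y)$ be the transform of
\begin{equation}\label{quad}
[z+x+y,\,-z+x-y,\,z-x-y,\,-z-x+y].
\end{equation}
We evaluate it by \eqref{sigma}, first directly and then after applying (S), always using a diagonal $\pm2x$ or $\pm2y$. This gives
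\begin{equation}\label{A}
G(x,y)=k(x+y;y)+k(x-y;y)=2\cosh y\;k(x;y)+2\cosh x\;k(y;x).
\end{equation}

Next let $A,B,C$ be linear in $x,y$, and put $C-B=2a$, $A-C=2b$ and $B-A=2c$. By \eqref{sigma} the transform of $\varphi(z+A,z+B,z+C)$ is
\[
\delta(A,B,C)=\exp(A)Y(a;b)-\exp(C)Y(c;b).
\]
Rule (V) says that $\sum\exp(A)(Y(a;b)-Y(a;c))=0$, summed cyclically. Changing all signs gives the same equation with $\exp(-A)$. Eliminating the third term from these two equations, we find
\[
\sinh(2b)\bigl(Y(a;b)-Y(a;c)\bigr)=\sinh(2a)\bigl(Y(b;c)-Y(b;a)\bigr).
\]
So, through degree $n-2$,
\begin{equation}\label{B}
r(x;x+y)+r(y;x+y)=r(x;y)+r(y;x).
\end{equation}

By (V), the quadrilateral \eqref{quad} also equals
\[
-\sum_\pm[z+x\pm y,\,\mp2y,\,-z+x\pm y,\,-2x].
\]
Applying (S) to both terms gives
\[
G(x,y)=\sum_\pm\bigl(\delta(x\pm y,x\mp y,-x\mp y)+\delta(x\pm y,-x\pm y,-x\mp y)\bigr),
\]
that is,
\begin{equation}\label{C}
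G(x,y)=\tfrac12\sum_\pm\sinh(x\pm y)\bigl(\sinh(2x)\,r(x;x\pm y)\pm\sinh(2y)\,r(y;x\pm y)\bigr).
\end{equation}
The following lemma is proved in the next section.

\begin{lemma}\label{key}
Let $k,r\in\Q[[x,y]]$ be even in each variable. Suppose that \eqref{A} and \eqref{C} hold through degree $n$, and \eqref{B} through degree $n-2$. Then $k(x;y)$ agrees with a constant multiple of $x\sinh x$ through degree $n-4$.
\end{lemma}

Write $\Xi=\sum\Xi_{ijl}\,m^iu^jv^l/(i!\,j!\,l!)$, summed over even $i,j,l$ with $i+j+l=n$. Since $k$ is the transform of $\Xi(2z,2x;2y)$, the lemma gives a constant $\gamma$ such that, for $i\geq4$, we have $\Xi_{ij0}=\gamma j$, and $\Xi_{ijl}=0$ if $l>0$. As $n\geq8$, the relation $\Xi_{4,n-4,0}=-\Xi_{n-4,4,0}$ forces $\gamma=0$. Thus $\Xi$ has degree at most two in $m$, and by antisymmetry also in $u$. By \eqref{Xi} the same is true of $F$, which then has degree at most two in $v$ as well. But $n>6$, so $F=0$. Hence $R$ is injective on $\ls$.

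Finally, let $\lambda$ be a functional on $\mathcal A_{N,3}$ which vanishes on $\mathcal A^{\rm odd}_{N,3}$. By the stuffle formula, a product of totally odd values is a sum of totally odd values modulo lower depth. So $\lambda$ vanishes on all products, by (iii). Its polynomial in (ii) lies in the kernel of $R$, and therefore $\lambda=0$. Thus $\mathcal A^{\rm odd}_{N,3}=\mathcal A_{N,3}$, and (iii) gives both formulas.
\end{proof}

Taking periods, we see that every triple zeta value of odd weight $N$ is a rational linear combination of totally odd triple zeta values of weight $N$, of $\zeta(N)$, and of $\pi^2$ times multiple zeta values of weight $N-2$.

Tasaka's matrices $E_{N,r}$ represent the endomorphism $E_r$ of $V^{\otimes r}$ given by $E_r(f\otimes g)=R(f\circ g)$. He proved that $E_r-\mathrm{id}$ maps $W\otimes V^{\otimes(r-2)}$ into $\ker E_r$, and conjectured that this map is an isomorphism \cite[Theorem 3.6 and \S3.3]{T1}.

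\begin{corollary}
The map $E_3-\mathrm{id}$ is an isomorphism from $W\otimes V$ onto $\ker E_3$.
\end{corollary}

\begin{proof}
On $W\otimes V$ this map equals $-\mathrm{id}\otimes E_2$ \cite[\S4]{DMNW}, and $\ker E_2=W$ \cite{BS}. Its kernel is therefore $(W\otimes V)\cap(V\otimes W)\subset\Lambda^3V$, which is zero by (i) and the Jacobi identity. It remains to show that in each degree the corank of $E_3$ is at most the dimension of $W\otimes V$.

Let $F_i\subset V^{\otimes3}$ be spanned by the products of at most $i$ Lie elements. We have $E_3(f\otimes g)=f\otimes g+\partial_fg$, where $\partial_f$ is a derivation of the tensor algebra which maps $V$ into $\Lambda^2V$. So $\partial_fg\in F_2$ for all $g\in V^{\otimes 2}$, and $\partial_fg\in F_1$ for $g\in\Lambda^2V$. Hence $\operatorname{im}E_3$ maps onto $F_3/F_2$, and $F_2\cap\operatorname{im}E_3$ maps onto $F_2/F_1$.

By (i), every element of $\ls$ is a combination of polynomials $f\circ(f'\circ f'')$ with $f,f',f''\in V$. The projection $R$ sends such a polynomial to $E_3(f\otimes E_2(f'\otimes f''))$ \cite[Proposition 3.3]{T1}. So $\operatorname{im}E_3$ contains $R(\ls)$. This space lies in $F_1=\mathrm{Lie}_3(V)$ by \eqref{ls}. By Theorem \ref{main} and (i), its codimension there is that of $W\otimes V$ in each degree.
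\end{proof}

\section{Farey triangles and reduction modulo three}

In this section we prove Lemma \ref{key}. We read the three equations on the Farey tessellation, which becomes a tetrahedron modulo three.

Let $M=\Z x+\Z y$, with $\det(x,y)=1$. Any basis of $M$ may be substituted for $(x,y)$ in \eqref{A}--\eqref{C}. A basis $(a,b)$ is \emph{positive} if $\det(a,b)=1$. An \emph{edge} is a basis up to order and signs. A \emph{triangle} is a triple $(a,b,c)$ with $a+b+c=0$ and $\det(a,b)=1$, up to cyclic shifts and a common sign. Every edge lies on two triangles, and any two triangles are joined by a chain of adjacent ones. For a triangle $(a,b,c)$ put
\[
e_{bc}=k(a;c)-k(a;b),\qquad \rho(a,b)=r(a;c)-r(a;b).
\]
By \eqref{A} the series $G$ is symmetric, so $e_{bc}$ is the same for both triangles on the edge $bc$. By \eqref{B} we have $\rho(a,b)=\rho(b,c)$, so $\rho$ is a function on triangles.

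\medskip\noindent\emph{Elimination of $r$.}
Expand $\sinh(x\pm y)$ in \eqref{C}, and use \eqref{B} with both signs of $y$. The result is $G=2\cosh x\cosh y\,(\nu(x;y)+\nu(y;x))$, where
\[
\nu(x;y)=\tfrac12\sinh^2x\sum_\pm(1\pm\tanh x\tanh y)\,r(x;x\pm y).
\]
Hence $\omega(x,y)=k(x;y)/\cosh x-\nu(x;y)$ is antisymmetric. It is also even in each variable.

Fix a triangle $(a,b,c)$ with value $\rho$, and let $\rho_{ab},\rho_{bc},\rho_{ca}$ be the values on its neighbours across the three edges. The successive differences of $r(a;b+ia)$ for $i=-1,0,1,2$ are $\rho_{ab},\rho,\rho_{ca}$. So $\omega(a,c)-\omega(a,b)$ equals
\begin{multline*}
U_a=\frac{e_{bc}}{\cosh a}-\frac{\sinh^2a}{2}\Bigl(\rho_{ab}+\rho_{ca}\\
-\tanh a\tanh b\,(\rho+\rho_{ab})-\tanh a\tanh c\,(\rho+\rho_{ca})\Bigr).
\end{multline*}
Define $U_b$ and $U_c$ cyclically. Then $U_a-U_b-U_c=2\omega(b,c)$. The other triangle $(a',c,-b)$ on the edge $bc$ gives $2\omega(c,b)$ in the same way. Marking its terms with primes, we get
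\begin{equation}\label{flux}
(U_a-U_b-U_c)+(U'_{a'}-U'_b-U'_c)=0.
\end{equation}
This is a linear relation between values of $e$ and $\rho$ only.

Two exact solutions will be needed. First, $k(x;y)=x\sinh x$ satisfies \eqref{A} and has $e=0$. Second, the functions
\[
k=0,\qquad r(a;b)=\frac{\det(a,b)\tanh b}{\sinh a\cosh a}
\]
on the set of bases are even in each argument and satisfy \eqref{A}--\eqref{C} with $G=0$. Nothing more was used to derive \eqref{flux}. So \eqref{flux} holds for $e=0$ and
\[
\rho=\rho^*=\frac1{\cosh a\cosh b\cosh c}.
\]

\medskip\noindent\emph{Normalization.}
Putting $y=0$ in \eqref{A} gives $k(0;x)=0$. So through degree $n-2$ we can define power series $I$ and $\kappa$ by
\[
k(x;y)=I(x;y)\,x\sinh x,\qquad\rho=\kappa\rho^*.
\]
The series $\kappa$ has no constant term. After subtracting a multiple of $x\sinh x$ from $k$, which affects neither \eqref{A} nor \eqref{flux}, the same is true of $I$. Assume that the lemma is false, and let $j$ be the least degree in which $I$ or $\kappa$ is nonzero. Then $0<j\leq n-6$.

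Let $q=3$ if $3\mid j$, and $q=1$ otherwise. Multiply the variables $x,y$ by $\sqrt{3\varepsilon}$. Divide $I,\kappa,\rho$ by $(3\varepsilon)^{j/2}$ and $k,e$ by $(3\varepsilon)^{j/2+1}$, and work from now on modulo $\varepsilon^q$. Equations \eqref{A} and \eqref{flux} remain valid, since $j+6\leq n$. The functions $\cosh v$ and $\sinh v$ become $\chi(v)$ and $\sqrt{3\varepsilon}\,\xi(v)$, where
\[
\chi(v)=1+\tfrac32\varepsilon v^2+\tfrac38\varepsilon^2v^4,\qquad
\xi(v)=v+\tfrac12\varepsilon v^3+\tfrac3{40}\varepsilon^2v^5.
\]
Now $k(a;b)=I(a;b)\,a\xi(a)$. All these quantities are polynomials, and they are homogeneous if $\varepsilon$ is given degree $-2$.

Call an element of $\Q(x,y)[\varepsilon]/(\varepsilon^q)$ \emph{integral} if its coefficients lie in the localization of $\Z[x,y]$ at the prime ideal $(3)$. Integral elements have residues modulo $3$ in
\[
\mathcal F=\mathbb F_3(x,y)[\varepsilon]/(\varepsilon^q).
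\]
If $v\in M$ is primitive, then $v$ and $\xi(v)$ are integral units. Modulo $3$,
\begin{equation}\label{chi}
\xi(v)\equiv v-\varepsilon v^3,\qquad(\chi(v)-1)/3\equiv-\varepsilon\xi(v)^2.
\end{equation}

Consider the three polynomials
\begin{equation}\label{data}
3\bigl(I(x;y)-I(y;x)\bigr),\qquad e_{xy},\qquad\Delta=\kappa(x,y-x)-\kappa(x,y).
\end{equation}
If they were all zero, the parts of degree $j$ of $I$ and $\kappa$ would be invariant under $\mathrm{SL}_2(\Z)$, and hence zero. So after multiplying $I$ and $\kappa$ by a power of $3$, we may assume that the polynomials \eqref{data} are integral and that at least one has a nonzero residue. We will reach a contradiction by showing that all three residues vanish.

\medskip\noindent\emph{Forms on four points.}
Let $P=\{x,y,x+y,x-y\}$ be the set of nonzero vectors of $M/3M$ up to sign. Linear and quadratic forms on $M/3M$ take their values in $\mathcal F$. The quadratic forms are exactly the functions on $P$ with sum zero. The polar form of a quadratic form $h$ is written $h(v,w)$, with $h(v,v)=h(v)$.

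The forms $\ell(v)=v$, $\eta(v)=v^3$ and $\xi=\ell-\varepsilon\eta$ are linear. With $L=xy^3-x^3y$ we have
\begin{equation}\label{det}
\xi(v)\eta(w)-\eta(v)\xi(w)=\det(v,w)L,\qquad\xi(v)^3=\eta(v).
\end{equation}
As $L$ is a unit, $\xi$ and $\eta$ are a basis of the linear forms. Put $\langle f,g\rangle=\sum_{v\in P}f(v)g(v)$. The cube of a linear form is linear, so $\sum_Pf^3g=0$ for all linear forms $f,g$. Also $\Lambda=\sum_Pv^8=-L^2$ is a unit. Hence
\begin{equation}\label{gram}
\langle\xi^2,\eta^2\rangle=\langle\xi\eta,\xi\eta\rangle=\Lambda,
\end{equation}
the other pairings between $\xi^2,\xi\eta,\eta^2$ vanish, and $\langle\ell^2,\ell g\rangle=0$ for every linear form $g$.

For $v\in M$, let $D_v$ be the $\varepsilon$-linear derivation with $D_vw=\det(v,w)$ for $w\in M$. Put $N_v=vD_v$. Then $T_v=\exp(3N_v)$ is the substitution $w\mapsto w+3\det(v,w)v$, and for an integral polynomial $f$ we have
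\begin{equation}\label{taylor}
T_vf-f\equiv3N_vf\pmod 9.
\end{equation}
The Euler operator is $yD_x-xD_y$.

\begin{lemma}\label{mono}
Let $f=\sum_{i<q}\varepsilon^if_i$, where $f_i\in\Q[x,y]$ is homogeneous of degree $j+2i$. Suppose that $T_vf-f$ is integral for every primitive $v$, and let $f^\flat(v)$ be its residue. Then $f^\flat=\ell g$ for a linear form $g$. If moreover $g=\lambda(\ell\pm\varepsilon\eta)$ with $\lambda\in\mathcal F$ and $\varepsilon^2\lambda=0$, then $\lambda=0$.
\end{lemma}

\begin{proof}
In the finite sum $3N_vf=\sum_{i\geq1}(-1)^{i-1}(T_v-1)^if/i$, the terms with $i\geq2$ are divisible by $3$, by \eqref{taylor}. So $3D_vf$ is integral, and its residue $g(v)$ satisfies $f^\flat(v)=vg(v)$. It is linear in $v$.

If $g=\lambda(\ell\pm\varepsilon\eta)$, Euler's identity gives
\[
\sum_i3(j+2i)\varepsilon^if_i\equiv yg(x)-xg(y)=\mp\varepsilon\lambda L\pmod3.
\]
Suppose that $\lambda\neq0$, with lowest term $\lambda_i\varepsilon^i$. Then $(j+2i)f_i$ is integral. Either $q=1$ and $i=0$, or $q=3$ and $i\in\{1,2\}$. In both cases $3\nmid j+2i$, so $f_i$ is integral. Therefore the coefficient of $\varepsilon^i$ in $g$ is zero. But this coefficient is $\lambda_i\ell$.
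\end{proof}

The residue of $e_{bc}$ depends only on the images of $b$ and $c$ in $P$. Define a symmetric matrix $\mu$ indexed by $P$ by
\[
\mu_{bc}=-e_{ad}\qquad\text{if }P=\{a,b,c,d\},
\]
and choose its diagonal so that all row sums vanish. For quadratic forms $f,g$ put $\mu(f,g)=\sum_{v,w}f(v)g(w)\mu_{vw}$. We compute $\mu$ in two ways.

\medskip\noindent\emph{The matrix $\mu$ from \eqref{flux}.}
Since $\Delta$ is integral, so are all differences between values of $\kappa$. The vertices of a triangle miss exactly one point of $P$. Let $\Delta_{da}$ be the residue of the increase of $\kappa$ from a triangle missing $d$ to an adjacent triangle missing $a$. It depends only on $d$ and $a$, and $\Delta_{ad}=-\Delta_{da}$.

Subtract from $\rho$ the multiple of $\rho^*$ which makes it vanish on the first triangle in \eqref{flux}. All terms are then integral, and the products of two hyperbolic tangents are divisible by $3$. Writing $t_v=\xi(v)^2$, we have $U_a\equiv e_{bc}+t_a(\rho_{ab}+\rho_{ca})$. Let $d$ be the image of $a'$ in $P$. The neighbours of the first triangle across $bc,ca,ab$ carry the residues $\Delta_{da},\Delta_{db},\Delta_{dc}$. The neighbours of the second across $bc,cd,db$ carry $0$, $\Delta_{da}+\Delta_{ab}$ and $\Delta_{da}+\Delta_{ac}$. Let $S$ be the sum of the six entries of $\mu$ above the diagonal. Since $\sum_Pt_v=0$, equation \eqref{flux} reduces to
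\begin{multline}\label{tetra}
\mu_{bc}-S=(t_d-t_a)\Delta_{da}+(t_a-t_c)\Delta_{db}+(t_a-t_b)\Delta_{dc}\\
+(t_d-t_c)\Delta_{ab}+(t_d-t_b)\Delta_{ac}.
\end{multline}

The group $\mathrm{SL}_2(\Z)$ acts on $P$ by even permutations. So the orderings $(b+c,b,c,b-c)$ with $\det(b,c)=1$ all have the same parity, which we call even. There are unique quadratic forms $p$ and $m$ such that
\[
\Delta_{ab}=p_b-p_a+m_c-m_d\qquad\text{for every even ordering }(a,b,c,d).
\]
Indeed, this formula gives $\Delta_{ab}+\Delta_{bc}+\Delta_{ca}=-m_d$. So it defines an injective linear map between two spaces of dimension six over $\mathbb F_3$, and we extend scalars to $\mathcal F$.

The substitution $T_d$ moves a triangle with vertex $d$ three steps around $d$. The value of $\kappa$ on that triangle differs from $\kappa(x,y)$ by an integral polynomial. By \eqref{taylor} it follows that $m=\pm\kappa^\flat$, where the sign is independent of $d$ because $\mathrm{SL}_2(\Z)$ is transitive on positive bases. Write $m=\alpha\xi^2+\beta\xi\eta+\gamma\eta^2$. Lemma \ref{mono} gives $\langle\ell^2,m\rangle=0$. As $\ell^2=\xi^2-\varepsilon\xi\eta+\varepsilon^2\eta^2$, this means that
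\begin{equation}\label{abc}
\gamma-\varepsilon\beta+\varepsilon^2\alpha=0.
\end{equation}

Take $(a,b,c,d)$ even in \eqref{tetra}. The contribution of $p$ to the right side is $t_bp_c+p_bt_c$, and that of $m$ is
\[
(t_b-t_c)(m_a-m_d)-(t_a-t_d)(m_b-m_c).
\]
Here $m_a-m_d=m(b,c)$ and $t_a-t_d=\xi(b)\xi(c)$, with $\det(b,c)=1$. For $m=\xi^2$, $\xi\eta$ and $\eta^2$, this contribution is therefore $0$, $-L(t_b+t_c)$ and $L((\xi\eta)(b)+(\xi\eta)(c))$, by \eqref{det}. Thus
\[
\mu_{bc}-S=t_bp_c+p_bt_c+\psi_b+\psi_c,\qquad\psi=L(\gamma\xi\eta-\beta\xi^2).
\]
Summing over the six pairs gives $S=-\langle\xi^2,p\rangle$. The row sums then give
\begin{equation}\label{diag}
\mu_{vv}=2t_vp_v+\psi_v.
\end{equation}
So for all quadratic forms $f,g$,
\[
\mu(f,g)=\langle\xi^2,f\rangle\langle p,g\rangle+\langle p,f\rangle\langle\xi^2,g\rangle+\langle\xi^2,p\rangle\langle f,g\rangle-\sum_P\psi fg.
\]
By \eqref{det} and \eqref{gram}, we have $\sum_P\xi^5\eta=\Lambda$, while $\xi^6$, $\xi^4\eta^2$ and $\xi^3\eta^3$ have sum zero. We conclude that
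\begin{equation}\label{first}
\mu(\xi^2,\xi^2)=-L\Lambda\gamma,\qquad
\mu(\xi^2,\xi\eta)=L\Lambda\beta,\qquad
\mu(\xi\eta,\xi\eta)=-\mu(\xi^2,\eta^2).
\end{equation}

\medskip\noindent\emph{The matrix $\mu$ from \eqref{A}.}
From now on $I$ means $I(x;y)$. For every basis $(a,b)$ put
\[
K(a;b)=k(a;b)-I\,a\xi(a)=\bigl(I(a;b)-I\bigr)\,a\xi(a).
\]
This function on bases satisfies \eqref{A}, since $a\xi(a)$ does. Every basis is reached from $(x,y)$ by sign changes, interchanges and the moves $(a,b)\mapsto(a,b\pm a)$. The integrality of \eqref{data} therefore shows that $3K(a;b)$ is integral, and that its residue $h(a)$ does not depend on $b$. By \eqref{A},
\[
h(a+b)+h(a-b)=2h(a)+2h(b).
\]
An even function with this property is determined by its values on one triangle, so $h$ is a quadratic form. This is the principle of Conway's topograph \cite{C}. Note that $h(x)=0$.

Let $(v,w)$ be a positive basis, and put $w_i=w+iv$. Subtracting \eqref{A} at $(w_1,v)$ from \eqref{A} at $(w_2,v)$ gives
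\begin{align*}
K(w_3;v)-K(w_0;v)={}&(1+2\chi(v))\bigl(K(w_2;v)-K(w_1;v)\bigr)\\
&+2\bigl(\chi(w_2)-\chi(w_1)\bigr)K(v;w_1)+2\chi(w_2)e_{w_1w_2}.
\end{align*}
The right side is integral. Since $h(w_2)-h(w_1)=-h(v,w)$, and likewise for $\xi^2$, its residue is, by \eqref{chi},
\[
-(1+\varepsilon\xi(v)^2)h(v,w)-\varepsilon h(v)\xi(v)\xi(w)+\mu_{vw}.
\]
On the other hand $k(w_3;v)=T_vk(w;v)$, so the left side equals
\[
(T_v-1)K(w;v)+(T_vI-I)\,w_3\xi(w_3).
\]
By \eqref{taylor} the first term is integral with residue $N_v(h(w))$. Hence $T_vI-I$ is integral, Lemma \ref{mono} applies to $I$, and
\begin{multline}\label{mu}
\mu_{vw}=I^\flat(v)\,w\xi(w)+N_v(h(w))\\
+\det(v,w)\Bigl((1+\varepsilon\xi(v)^2)h(v,w)+\varepsilon h(v)\xi(v)\xi(w)\Bigr).
\end{multline}
The right side is a quadratic form in $w$, so the formula holds on the diagonal too.

We have $N_vw=N_v\xi(w)=\det(v,w)v$ and $N_v\eta(w)=0$ in $\mathcal F$. For $h=\ell\xi$, $\xi\eta$ and $\eta^2$, the terms of \eqref{mu} containing $h$ therefore add up to $\det(v,w)$ times
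\[
0,\qquad-\eta(v)\xi(w),\qquad
\eta(v)\eta(w)+\varepsilon\xi(v)\eta(v)\bigl(\xi(v)\eta(w)+\eta(v)\xi(w)\bigr),
\]
respectively. Write $h=A\ell\xi+B\xi\eta+C\eta^2$ with $A,B,C\in\mathcal F$. Let $NA$ denote the function $v\mapsto N_vA$, and let $f\otimes g$ be the matrix with entries $f(v)g(w)$. By \eqref{det},
\begin{equation}\label{second}
\begin{split}
\mu={}&(I^\flat+NA)\otimes\ell\xi+NB\otimes\xi\eta+NC\otimes\eta^2\\
&+\frac BL\bigl(\eta^2\otimes\xi^2-\xi\eta\otimes\xi\eta\bigr)
+\frac CL\bigl(\ell\eta\otimes\eta^2-\eta^2\otimes\xi\eta-\varepsilon\,\xi\eta^3\otimes\xi^2\bigr).
\end{split}
\end{equation}
Each of $I^\flat,NA,NB,NC$ is $\ell$ times a linear form, and so is orthogonal to $\ell^2$. In particular
\begin{equation}\label{zero}
\mu(\ell^2,\xi^2)=0.
\end{equation}

\medskip\noindent\emph{Comparison.}
Suppose that $B$ and $C$ are not both zero, and let $\varepsilon^i$ be the largest power of $\varepsilon$ dividing both. Modulo $\varepsilon^{i+1}$, equation \eqref{second} gives
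\[
\mu(\ell^2,\xi\eta)\equiv-\frac{\Lambda^2C}{L},\qquad
\mu(\ell^2,\eta^2)\equiv\frac{\Lambda^2B}{L},\qquad
\mu(f,\ell^2)\equiv\Lambda\Bigl\langle f,\,NC+\frac CL\ell\eta\Bigr\rangle
\]
for every quadratic form $f$. If $C\equiv0$, the symmetry of $\mu$ would give $B\equiv0$. So $C\not\equiv0$. The coefficient of $\varepsilon^i$ in $C$ is homogeneous of degree $j+2i-4$. By Euler's identity, $NC\equiv-(j+2i-4)(C/L)\ell\eta$ up to a multiple of $\varepsilon^i\ell^2$. Now $\mu(\xi\eta,\ell^2)=\mu(\ell^2,\xi\eta)$ gives $(j+2i)C\equiv0$. Thus $3\mid j+2i$, which is possible only for $q=3$ and $i=0$.

In that case $\mu(\xi^2,\xi\eta)\equiv\mu(\ell^2,\xi\eta)\not\equiv0$ modulo $\varepsilon$, so $\beta$ is a unit by \eqref{first}. Modulo $\varepsilon^2$, equations \eqref{zero} and \eqref{first} give $\gamma\equiv-\varepsilon\beta$, while \eqref{abc} gives $\gamma\equiv\varepsilon\beta$. This is impossible.

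So $B=C=0$. Since $h(x)=0$, also $A=0$, and $h=0$. The equation $h(y)=0$ says that the first polynomial in \eqref{data} has residue zero.

Now $\mu=I^\flat\otimes\ell\xi$. This matrix is symmetric and the values of $\ell\xi$ are units, so $I^\flat=\lambda\ell\xi=\lambda\ell(\ell-\varepsilon\eta)$ for some $\lambda\in\mathcal F$. As $\ell\xi=\xi^2+\varepsilon\xi\eta$, we get
\[
\mu(\xi^2,f)=0\quad\text{for all }f,\qquad\mu(\xi\eta,\xi\eta)=\varepsilon^2\Lambda^2\lambda.
\]
By \eqref{first} and \eqref{abc} it follows that $\varepsilon^2\lambda=0$, that $\beta=\gamma=0$, and that $\varepsilon^2\alpha=0$. In particular $\pm\kappa^\flat=m=\alpha\xi^2=\alpha\ell(\ell+\varepsilon\eta)$. Lemma \ref{mono}, applied to $I$ and to $\kappa$, gives $\lambda=\alpha=0$.

Thus $\mu=0$, so $e_{xy}$ has residue zero. Also $m=\psi=0$, and then $p=0$ by \eqref{diag}, so $\Delta$ has residue zero. All three polynomials in \eqref{data} vanish modulo $3$, contrary to our normalization. This proves Lemma \ref{key}. \hfill$\Box$

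\end{document}
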